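\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{url,hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cay}{Cay}

\title[Chromatic numbers of cubelike graphs]{Locally triangular graphs and\\ the chromatic numbers of cubelike graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cubelike graph is a Cayley graph of a finite elementary abelian $2$-group. Payan showed in 1992 that the chromatic number of such a graph can be $7$ but cannot be $3$, and it has remained an open problem to determine which integers occur. In this paper, we solve this problem up to finitely many values: every sufficiently large integer is the chromatic number of a cubelike graph. The construction starts from a locally triangular graph, whose cliques are controlled by a covering from a halved cube. We then show that the examples may be taken to be rectagraphs, and that every infinite abelian group has Cayley graphs of all but finitely many finite chromatic numbers.
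\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A graph is \textit{cubelike} if it is a Cayley graph of the additive group $\F_2^n$ for some $n$. The connected cubelike graphs are the coset graphs of the binary linear codes of minimum distance at least $3$, so each of them is covered by a cube. Such a graph can be coloured by the cosets of any subgroup that avoids its connection set, and it was once believed that its chromatic number is always a power of $2$.

Payan \cite{Pay1992} refuted this with an example of chromatic number $7$. However, he also proved that no cubelike graph has chromatic number $3$. This leaves the following problem: \textit{which integers are chromatic numbers of cubelike graphs?}

The gap at $3$ is now well understood. Beaudou, Naserasr and Tardif \cite{BeaNasTar2015} showed that every non-bipartite cubelike graph contains a non-bipartite folded cube, and Krebs and Sankar \cite{KreSan} showed that an abelian group has no $3$-chromatic Cayley graph exactly when its exponent divides $4$. Much less is known about larger values. Brouwer \cite{Bro} records examples for the powers of $2$ and for $6$ and $7$, and notes that the case of $5$ is open. Kokkala and \"Osterg\aa rd \cite{KokOst2018} proved that the square of the $8$-cube has chromatic number $13$. Other values can be obtained from particular codes or from graph products, but we know of no earlier result that rules out infinitely many gaps.

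\subsection*{Cubelike graphs} Our first main result shows that there are only finitely many gaps.

\begin{thm}
\label{main}
Every integer $k\geq 2^{426}$ is the chromatic number of a cubelike graph with fewer than $64k^2\lceil\log_2k\rceil^2$ vertices.
\end{thm}

We have made no attempt to optimise the constant. The theorem decides nothing below it, and in particular the case $k=5$ remains open.

The graphs of Theorem \ref{main} satisfy $\chi=\lceil n/\alpha\rceil$, where $n$, $\alpha$ and $\chi$ are the order, the independence number and the chromatic number. Among graphs with this property, the bound on the order is sharp up to the factor $64\lceil\log_2k\rceil^2$. Indeed, if $k=2^a+1=\lceil n/\alpha\rceil$ and $n$ is a power of $2$, then $\alpha\leq n/2^a-1$, and so $k\alpha\geq n$ forces $n\geq k(k-1)$.

The construction works over every prime field, which gives our second main result.

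\begin{thm}
\label{main abelian}
Let $A$ be an infinite abelian group. For all but finitely many positive integers $k$, there is a Cayley graph of $A$ with finite valency and chromatic number $k$.
\end{thm}

Cayley graphs are not assumed to be connected here.

\subsection*{Rectagraphs and locally triangular graphs} A connected graph is a \textit{rectagraph} if it has no triangles and any two vertices at distance $2$ have exactly two common neighbours. The coset graph of a binary linear code of minimum distance $d\geq 5$ is a rectagraph with no odd cycle of length less than $d$. Although the graphs constructed for Theorem \ref{main} have large cliques, the same chromatic numbers occur among these rectagraphs.

\begin{cor}
\label{main rect}
Let $k\geq 2^{426}$ and $d\geq 5$. There is a binary linear code of minimum distance at least $d$ whose coset graph is a rectagraph with chromatic number $k$.
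\end{cor}

The \textit{triangular graph} $T_M$ is the line graph of $K_M$, and a graph is \textit{locally triangular} if each neighbourhood induces a triangular graph. Bamberg, Devillers, Fawcett and Praeger \cite{BDFP2015} classified the locally rank $3$ graphs of this kind by treating them as halved graphs of quotients of cubes, so that questions about the graph become questions about a code. We use the same correspondence for a construction. By \cite[\S 4]{BDFP2015}, an even code of minimum distance at least $7$ has a locally triangular halved coset graph, and the large maximal cliques of this graph are the neighbourhoods of the vertices in the other half; see also \cite[Proposition 4.3.9]{BroCohNeu1989}. Thus they are the translates of a single set $G$. Sidon sets and codes have been used before to prescribe the induced subgraphs and cliques of Cayley graphs, by Babai and S\'os \cite{BabSos1985} and by Godsil and Rooney \cite{GodRoo2017}, and we claim no novelty for this step.

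The proof of Theorem \ref{main} has two parts. To force $\chi\geq k$, we need a graph in which the density of a largest independent set lies in $[1/k,1/(k-1))$. We replace each vertex of the locally triangular graph by a vector space, in such a way that every large independent set lies above a translate of $G$. The points of $G$ can then be given different tasks, and we use a separate group of points to prescribe each binary digit of the density. To obtain $\chi\leq k$, we must cover the graph by $k$ independent sets with almost no waste. For this, one small piece of each independent set is allowed several positions, and Hall's theorem moves these pieces to the places where they are needed.

\subsection*{Open problems} It remains to decide whether $3$ is the only gap. Our method needs many colours, and small values such as $5$ appear to require a different idea. Also, for an elementary abelian $p$-group, our bound on the exceptions in Theorem \ref{main abelian} grows polynomially with $p$. We do not know whether there is a bound that is independent of the group.

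\subsection*{Outline} In \S\ref{prelim}, we fix notation and prove three elementary lemmas. In \S\ref{loc tri}, we describe the cliques of the locally triangular graphs that we need, and of their analogues in odd characteristic. In \S\ref{frames}, we give the construction, and in \S\ref{chromatic}, we choose its parameters and prove Theorems \ref{main} and \ref{main abelian}. Corollary \ref{main rect} is proved in \S\ref{rect}. None of the proofs uses a computer.

\section{Preliminaries}
\label{prelim}

Graphs are undirected and simple. They are finite except in Theorem \ref{main abelian}. Throughout, $p$ is a prime, and the reader who is interested only in cubelike graphs may take $p=2$.

\subsection{Notation and basic definitions}

We write $[n]:=\{1,\ldots,n\}$. The standard basis of $\F_p^n$ is $e_1,\ldots,e_n$, and $\one$ is the all-one vector. The \textit{weight} of a vector is the size of its support. A \textit{linear code} is a subspace of $\F_p^n$, and it has \textit{minimum distance at least $d$} if all of its non-zero vectors have weight at least $d$.

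For a graph $\Gamma$, we denote the vertex set by $V\Gamma$, the independence number by $\alpha(\Gamma)$ and the chromatic number by $\chi(\Gamma)$. If $A$ is an abelian group and $S=-S\subseteq A\setminus\{0\}$, then $\Cay(A,S)$ is the graph on $A$ in which $x$ and $y$ are adjacent when $x-y\in S$. The translations and the map $x\mapsto -x$ are automorphisms of this graph. If $S$ lies in a subgroup $B$, then $\Cay(A,S)$ is a disjoint union of copies of $\Cay(B,S)$, so the two graphs have the same chromatic number.

The \textit{coset graph} of a linear code $C\leq\F_2^n$ of minimum distance at least $3$ is
\[
\Gamma(C):=\Cay(\F_2^n/C,\{e_1+C,\ldots,e_n+C\}).
\]
If $s_1,\ldots,s_n$ are distinct non-zero vectors in an $\F_2$-space $V$, then every component of the graph $\Cay(V,\{s_1,\ldots,s_n\})$ is isomorphic to $\Gamma(C)$, where $C=\{x\in\F_2^n:\sum_i x_is_i=0\}$.

\subsection{Multiple colourings}

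A \textit{$b$-fold colouring of $\Gamma$ with $k$ colours} is a list of $k$ independent sets, not necessarily distinct, such that every vertex lies in at least $b$ of them. The following standard use of the lexicographic product turns it into an ordinary colouring.

\begin{lemma}
\label{lex}
Let $\Gamma$ be a Cayley graph of $\F_p^n$, and let $b$ be a power of $p$. Suppose that $\Gamma$ has a $b$-fold colouring with $k$ colours and that $b|V\Gamma|>(k-1)\alpha(\Gamma)$. Then the elementary abelian group of order $b|V\Gamma|$ has a Cayley graph with chromatic number $k$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Cay(\F_p^n,S)$, and let $U$ be an $\F_p$-space of order $b$. Let $\Sigma$ be the Cayley graph of $\F_p^n\times U$ with connection set $(S\times U)\cup(\{0\}\times(U\setminus\{0\}))$. An independent set of $\Sigma$ projects injectively to an independent set of $\Gamma$, so $\chi(\Sigma)\geq b|V\Gamma|/\alpha(\Gamma)>k-1$.

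Let $I_1,\ldots,I_k$ be a $b$-fold colouring of $\Gamma$. For each $x\in V\Gamma$, choose $b$ indices $i$ with $x\in I_i$, and assign them bijectively to the vertices in $\{x\}\times U$. This is a proper colouring of $\Sigma$.
\end{proof}

\subsection{Distributing cosets}

We construct multiple colourings with the help of the next two lemmas.

\begin{lemma}
\label{pack}
Let $Z$ be a finite abelian group, let $Y_1\geq\cdots\geq Y_n$ be subgroups of $Z$, and let $b$ be an integer with $\sum_i|Y_i|\geq b|Z|$. Then there exist $z_1,\ldots,z_n\in Z$ such that every element of $Z$ lies in $z_i+Y_i$ for at least $b$ indices $i$.
\end{lemma}

\begin{proof}
We choose the cosets in order. Let $h_i(z)$ count those among the first $i$ cosets that contain $z$. The function $h_{i-1}$ is constant on each coset of $Y_i$, so we may take $z_i+Y_i$ to be a coset on which $h_{i-1}$ attains its minimum. By induction, any two values of $h_i$ differ by at most $1$. The average of $h_n$ is at least $b$, and therefore so is its minimum.
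\end{proof}

\begin{lemma}
\label{Hall}
Let $V$ be an abelian group of order $N$, and let $O$ be a generating set of $V$ that contains $0$. Let $J$ be a finite set and $\tau:J\to V$ a map with $|\tau^{-1}(\sigma)|\geq n\geq 0$ for all $\sigma\in V$. Suppose that $\nu:V\to\mathbb{Z}$ satisfies
\[
\sum_{\sigma\in V}\nu(\sigma)\leq |J|\qquad\text{and}\qquad \nu(\sigma)\leq n+n/N\ \text{ for all }\sigma\in V.
\]
Then there is a map $o:J\to O$ such that each $\sigma\in V$ equals $\tau(x)+o(x)$ for at least $\nu(\sigma)$ elements $x\in J$.
\end{lemma}

\begin{proof}
Take $\nu(\sigma)$ copies of each $\sigma$ with $\nu(\sigma)>0$, and join each copy to all $x\in J$ with $\tau(x)\in\sigma-O$. It suffices to match the copies into $J$. By Hall's marriage theorem, this is possible if $\sum_{\sigma\in A}\nu(\sigma)\leq|\tau^{-1}(A-O)|$ for every non-empty $A\subseteq V$ on which $\nu$ is positive. For $A=V$, this holds by assumption. If $A\neq V$, then $A-O$ properly contains $A$, since $O$ generates $V$ and contains $0$. Hence $|\tau^{-1}(A-O)|\geq n(|A|+1)\geq|A|(n+n/N)$, as required.
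\end{proof}

\section{Locally triangular graphs}
\label{loc tri}

For $M\geq2$, let $E_M$ be the space of vectors in $\F_p^M$ with coordinate sum $0$. Let $R:=\{e_i-e_j:i\neq j\}$ and $\Lambda_M:=\Cay(E_M,R)$. When $p=2$, this graph is the halved $M$-cube.

Let $G=\{g_1,\ldots,g_M\}$ be a set of $M$ vectors in a finite $\F_p$-space $V$. We define
\[
\Delta(G):=\Cay(V,\{g-h:g,h\in G,\ g\neq h\}),
\]
and we let $\pi:E_M\to V$ be the linear map $x\mapsto\sum_ix_ig_i$. We say that $G$ is \textit{admissible} if the code $\ker\pi$ has minimum distance at least $7$. The next lemma shows that $\pi$ is then a covering from $\Lambda_M$ onto a component of $\Delta(G)$, and that it preserves the graphs induced on neighbourhoods. The binary case is contained in \cite[\S 4]{BDFP2015}.

\begin{lemma}
\label{local}
If $G$ is admissible, then $\pi$ restricts to an isomorphism between the graphs induced on the neighbourhoods of $0$ in $\Lambda_M$ and in $\Delta(G)$. In particular, $\Delta(G)$ is locally triangular when $p=2$.
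\end{lemma}

\begin{proof}
The two neighbourhoods are $R$ and $\pi(R)$. Let $x,y,z\in R$. The vectors $x-y$ and $x-y-z$ have weight at most $6$. Hence $\pi(x)=\pi(y)$ if and only if $x=y$, and $\pi(x)-\pi(y)=\pi(z)$ if and only if $x-y=z$. This proves the first statement. When $p=2$, two vectors of $R$ are adjacent exactly when their supports share one point, so $R$ induces $T_M$.
\end{proof}

We can therefore find the cliques of $\Delta(G)$ by lifting them to $\Lambda_M$.

\begin{lemma}
\label{cliques}
If $G$ is admissible, then every clique of $\Delta(G)$ with at least five vertices is contained in $\tau+G$ or $\tau-G$ for some $\tau\in V$.
\end{lemma}

\begin{proof}
After a translation, the clique contains $0$. By Lemma \ref{local}, it is then $\{0\}\cup\pi(K)$, where $K\subseteq R$ is a clique of $\Lambda_M$ and $|K|\geq 4$.

If $p=2$, then the supports of the vectors in $K$ are pairwise intersecting $2$-sets. As there are more than three of them, they have a common point $i$, and the clique lies in $g_i+G$.

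Suppose that $p$ is odd, and write $(i,j)$ for $e_i-e_j$. If $i\neq i'$ and $j\neq j'$, then the difference of $(i,j)$ and $(i',j')$ has weight $|\{i,j'\}|+|\{j,i'\}|$, which equals $2$ only when $(i',j')=(j,i)$. Thus adjacent elements of $R$ have the same first index, have the same second index, or are negatives of each other. It follows that $(i,j)$ and $(j,i)$ have no common neighbour in $R$, so the last possibility does not occur in $K$.

If $K$ contains distinct elements $(i,j)$ and $(i,j')$, then all of its elements have first index $i$, for otherwise a second index would equal both $j$ and $j'$. In this case the clique lies in $g_i-G$. Otherwise, all elements of $K$ have the same second index $j$, and the clique lies in $-g_j+G$.
\end{proof}

Admissible sets exist in spaces of polynomial size, by the greedy argument behind the Gilbert--Varshamov bound.

\begin{lemma}
\label{exist}
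If $M\geq r+1$ and $p^r\geq(pM)^5$, then $\F_p^r$ has an admissible subset of size $M$ that contains $\{0,e_1,\ldots,e_r\}$.
\end{lemma}

\begin{proof}
The set $\{0,e_1,\ldots,e_r\}$ is admissible, since the corresponding map $\pi$ is injective. Suppose that $G$ is admissible and $|G|<M$. At most $(p|G|)^5<p^r$ vectors are linear combinations of at most five elements of $G$. Let $g$ be any other vector. Then $g\notin G$, and no linear relation among at most six elements of $G\cup\{g\}$ involves $g$. Hence $G\cup\{g\}$ is admissible.
\end{proof}

\section{Frames}
\label{frames}

Let $r$ and $t$ be positive integers with $r+1\leq t$. In this section, we write
\[
V:=\F_p^r,\qquad N:=p^r,\qquad O:=\{0,e_1,\ldots,e_r\}\subseteq V,\qquad Z:=\F_p^t.
\]
For $Y\subseteq Z$, let $\mu(Y):=|Y|/p^t$. For $i,l\in[t]$, define
\[
H_i:=\{z\in Z:z_i=0\},\qquad Z_l:=H_1\cap\cdots\cap H_l,\qquad Z_l^*:=Z_l+\langle\one\rangle.
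\]
Then $\mu(Z_l)=p^{-l}$ and $\mu(Z_l^*)=p^{1-l}$, and the subspaces $Z_l^*$ form a chain.

Let $m\geq4$ and $q\geq1$ be integers, and let $l_1,\ldots,l_q\in[t]$, where $l_1=r+1$. A \textit{frame} of type $(m;l_1,\ldots,l_q)$ is an admissible set $G\subseteq V$, together with a partition of $G$ into the following parts:
\begin{itemize}
\item[(a)] a set $G_0$ of size $m$;
\item[(b)] sets $A_{j,i}$ of size $p$, for $j\in[q]$ and $i\in[l_j]$;
\item[(c)] the set $O_1:=O$, and sets $O_2,\ldots,O_q$ of size $1$.
\end{itemize}
The \textit{mass} of the frame is
\begin{equation}
\label{mass}
w:=m+\sum_{j=1}^q\bigl(l_j+p^{-l_j}\bigr).
\end{equation}
For $g,h\in G$, define a subset $P(g,h)=P(h,g)$ of $Z$ by
\[
P(g,h):=\begin{cases}
\varnothing&\text{if $g\neq h$ and $g,h\in O$,}\\
H_i&\text{if $g\neq h$, one of them is in $A_{j,i}$, and the other is in $A_{j,i}\cup O_j$,}\\
Z&\text{otherwise.}
\end{cases}
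\]
Let $D$ be the union of the sets $\{g-h\}\times P(g,h)$ over all $g,h\in G$. Then $0\in D=-D$. The \textit{graph of the frame} is
\[
\Gamma:=\Cay\bigl(V\times Z,\,(V\times Z)\setminus D\bigr).
\]
A set $I$ of vertices is independent in $\Gamma$ exactly when $I-I\subseteq D$. By Lemma \ref{local}, a non-zero difference $g-h$ determines the pair $\{g,h\}$. Hence, for all $g,h\in G$ and $z\in Z$,
\begin{equation}
\label{D}
(g-h,z)\in D\quad\text{if and only if}\quad z\in P(g,h).
\end{equation}

For the rest of this section, we fix a frame with mass $w$ and graph $\Gamma$. The purpose of the sets $A_{j,i}$ is to make it unprofitable for an independent set to take more than a coset of $Z_{l_j}$ above $O_j$.

\begin{prop}
\label{alpha}
We have $\alpha(\Gamma)\leq wp^t$.
\end{prop}

\begin{proof}
Let $I$ be an independent set. Its projection to $V$ is a clique of $\Delta(G)$. If this clique has at most four vertices, then $|I|\leq4p^t\leq wp^t$. Otherwise, by Lemma \ref{cliques}, we may apply an automorphism of $\Gamma$ and assume that $I\subseteq G\times Z$. Let $Y_g:=\{z\in Z:(g,z)\in I\}$ for $g\in G$. By \eqref{D}, we have $Y_g-Y_h\subseteq P(g,h)$ for all $g,h\in G$. For $X\subseteq G$, write $\mu_I(X):=\sum_{g\in X}\mu(Y_g)$. We must show that $\mu_I(G)\leq w$.

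Clearly $\mu_I(G_0)\leq m$. We claim that $\mu_I(A_{j,i})\leq1$ for all $j$ and $i$. This is immediate if at most one of the sets $Y_g$ with $g\in A_{j,i}$ is non-empty. If at least two are non-empty, then each of these $p$ sets lies in a coset of $H_i$, and the claim again holds. Moreover, $Y_g$ is non-empty for at most one $g\in O_j$, so $\mu_I(O_j)\leq 1$.

Fix $j\in[q]$, and let $X_j:=O_j\cup A_{j,1}\cup\cdots\cup A_{j,l_j}$. If $\mu_I(A_{j,i})=0$ for some $i$, then $\mu_I(X_j)\leq l_j$. Otherwise, for $g\in O_j$, the set $Y_g$ lies in a coset of $H_i$ for every $i\in[l_j]$, and hence in a coset of $Z_{l_j}$. Then $\mu_I(O_j)\leq p^{-l_j}$. In both cases $\mu_I(X_j)\leq l_j+p^{-l_j}$, and the result follows from \eqref{mass}.
\end{proof}

Next we describe independent sets that attain this bound. For $j\geq2$, write $O_j=\{o_j\}$. Given $\tau\in V$, $o_1\in O$ and $y_1,\ldots,y_q\in Z$, let $I(\tau,o_1;y_1,\ldots,y_q)$ be the union of the sets
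\begin{align*}
&\{\tau+g\}\times Z&&\text{for $g\in G_0$,}\\
&\{\tau+g\}\times(y_j+H_i)&&\text{for $j\in[q]$, $i\in[l_j]$ and $g\in A_{j,i}$,}\\
&\{\tau+o_j\}\times(y_j+Z_{l_j})&&\text{for $j\in[q]$.}
\end{align*}
The \textit{bundle} with parameters $(\tau,o_1;y_1,\ldots,y_q)$ is the list of the $p$ sets
\[
I(\tau,o_1;y_1+\lambda\one,\ldots,y_q+\lambda\one),\qquad\lambda\in\F_p.
\]

\begin{lemma}
\label{bundle}
The sets in the bundle with parameters $(\tau,o_1;y_1,\ldots,y_q)$ are independent. Moreover, the following hold for $g\in G$ and $z\in Z$.
\begin{itemize}
\item[(i)] If $g\in G_0$, then $(\tau+g,z)$ lies in all $p$ sets.
\item[(ii)] If $g\in A_{j,i}$, then $(\tau+g,z)$ lies in exactly one of the sets.
\item[(iii)] If $g=o_j$ and $z\in y_j+Z_{l_j}^*$, then $(\tau+g,z)$ lies in exactly one of the sets.
\end{itemize}
\end{lemma}

\begin{proof}
Only one point of $O$ is used, and $Z_{l_j}\leq H_i$ for $i\leq l_j$. Hence the difference of any two vertices in one of the sets lies in $D$, so the sets are independent. Part (i) is clear. Parts (ii) and (iii) hold because $Z=H_i\oplus\langle\one\rangle$ and $Z_l^*=Z_l\oplus\langle\one\rangle$.
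\end{proof}

The point of using bundles is that the counts in (i) and (ii) do not depend on $y_1,\ldots,y_q$. We may therefore place the small cosets in (iii) wherever we wish within their fibres.

\begin{prop}
\label{colour}
Let $k$ and $b$ be positive integers such that
\[
k\geq3p^2wN^3\qquad\text{and}\qquad bN\leq kw-(p-1)(w-m)-1.
\]
Then $\Gamma$ has a $b$-fold colouring with $k$ colours.
\end{prop}

\begin{proof}
Write $k=pu+v$ where $0\leq v<p$, and let $n:=\lfloor u/N\rfloor$. Then $k<pN(n+1)$, so
\begin{equation}
\label{n large}
n>3pwN^2-1\geq2pwN^2.
\end{equation}
The colouring will consist of $v$ copies of the independent set $G_0\times Z$ and $u$ bundles. We denote the parameters of the bundles by $(\tau(x),o_1(x);y_1(x),\ldots,y_q(x))$ for $x\in[u]$, and we choose them in three stages.

First, choose any map $\tau:[u]\to V$ with $|\tau^{-1}(\sigma)|\geq n$ for all $\sigma\in V$. For $g\in G\setminus O$, let
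\[
c(g):=\begin{cases}p&\text{if $g\in G_0$,}\\ 1&\text{if $g$ lies in some $A_{j,i}$,}\\ p^{1-l_j}&\text{if $g=o_j$ where $j\geq2$.}\end{cases}
\]
Since $p^{1-l_1}=1/N$, these numbers sum to $pw-1/N$. For $\sigma\in V$, define
\[
f(\sigma):=v\,|\{\sigma\}\cap G_0|+\sum_{g\in G\setminus O}c(g)\,|\tau^{-1}(\sigma-g)|.
\]
This is the average number of our sets that contain a vertex of $\{\sigma\}\times Z$, if the pieces above the points $\tau(x)+o_1(x)$ are ignored. Let $\nu(\sigma):=\lceil N(b-f(\sigma))\rceil$.

Second, we choose the points $o_1(x)$ by Lemma \ref{Hall}. We have
\[
\sum_{\sigma\in V}f(\sigma)=vm+u(pw-1/N)=kw-v(w-m)-u/N\geq bN+1-u/N,
\]
and so
\[
\sum_{\sigma\in V}\nu(\sigma)\leq N\Bigl(bN-\sum_{\sigma\in V}f(\sigma)\Bigr)+N\leq u.
\]
Moreover, $bN\leq kw<pwN(n+1)$ and $Nf(\sigma)\geq n(pwN-1)$. Together with \eqref{n large}, this gives
\[
\nu(\sigma)<n+pwN+1\leq n+n/N
\]
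for all $\sigma\in V$. Hence we may choose $o_1(x)\in O$ for $x\in[u]$ so that each $\sigma\in V$ equals $\tau(x)+o_1(x)$ for at least $\nu(\sigma)$ values of $x$. For $j\geq2$, put $o_j(x):=o_j$.

Third, we choose the vectors $y_j(x)$. The sets
\[
F_\sigma:=\{(x,j)\in[u]\times[q]:\tau(x)+o_j(x)=\sigma\},\qquad\sigma\in V,
\]
partition $[u]\times[q]$, so we may treat each $\sigma$ separately. Let $f_0(\sigma)$ be obtained from the expression for $f(\sigma)$ by omitting the terms with $g\in\{o_2,\ldots,o_q\}$. Then $f_0(\sigma)$ is an integer. By Lemma \ref{bundle} (i)--(ii), the $v$ copies of $G_0\times Z$ and the bundles counted in $f_0(\sigma)$ cover each vertex of $\{\sigma\}\times Z$ exactly $f_0(\sigma)$ times, however the $y_j(x)$ are chosen. Furthermore,
\[
\sum_{(x,j)\in F_\sigma}\mu(Z^*_{l_j})\geq f(\sigma)-f_0(\sigma)+\nu(\sigma)/N\geq b-f_0(\sigma).
\]
By Lemma \ref{pack}, we may choose $y_j(x)$ for $(x,j)\in F_\sigma$ so that each $z\in Z$ lies in at least $b-f_0(\sigma)$ of the cosets $y_j(x)+Z^*_{l_j}$. No bundle has been counted twice above $\sigma$, since bundle $x$ contributes there only through the point $\sigma-\tau(x)$ of $G$. Thus, by Lemma \ref{bundle} (iii), each vertex $(\sigma,z)$ lies in at least $b$ of our $k$ sets.
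\end{proof}

\section{Chromatic numbers}
\label{chromatic}

We now choose a frame whose mass is close to $bN/(k-\frac12)$. Then $k-1$ independent sets are too few for a $b$-fold colouring, while $k$ of them leave enough room for Proposition \ref{colour}.

\begin{prop}
\label{all p}
Let $k\geq2$ be an integer, and let $t:=\lceil\log_pk\rceil$. Suppose that
\begin{equation}
\label{k large}
k\geq15p^8t^2(10p^5t^2)^{15}.
\end{equation}
Then some elementary abelian $p$-group of order less than $4p^4t^2k^2$ has a Cayley graph with chromatic number $k$.
\end{prop}

\begin{proof}
Let $N=p^r$ be the least power of $p$ with $N\geq(10p^5t^2)^5$. Then $N<p(10p^5t^2)^5$, so \eqref{k large} gives
\begin{equation}
\label{k N}
k\geq15p^5t^2N^3.
\end{equation}
In particular, $p^t\geq k\geq pN$, and so $r+1\leq t$. Let $L$ be the power of $p$ with $4p^2t^2k\leq L<4p^3t^2k$. Since $L\geq N$, the number $b:=L/N$ is an integer and a power of $p$. Let $w$ be the least integer multiple of $p^{-t}$ with $(k-\frac12)w\geq L$. Since $k\leq p^t$, we have
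\begin{equation}
\label{w}
L\leq(k-\tfrac12)w<L+1,\qquad\text{and hence}\qquad 4p^2t^2\leq w\leq5p^3t^2.
\end{equation}

Next we construct a frame of mass $w$. Let $l_1:=r+1$. The base $p$ expansion of the fractional part of $w-p^{-l_1}$ expresses it as a sum $p^{-l_2}+\cdots+p^{-l_q}$, possibly empty, where $l_j\in[t]$ and $q-1\leq(p-1)t$. Then
\[
m:=w-\sum_{j=1}^q\bigl(l_j+p^{-l_j}\bigr)
\]
is an integer, and
\begin{equation}
\label{w-m}
w-m\leq q(t+1)\leq2pt^2\leq w/(2p).
\end{equation}
In particular, $m\geq w/2\geq4$. The number of points required for a frame of type $(m;l_1,\ldots,l_q)$ is
\[
M:=m+p\sum_{j=1}^ql_j+(r+1)+(q-1)\leq m+(p+1)\sum_{j=1}^ql_j\leq2pw\leq10p^4t^2.
\]
Thus $(pM)^5\leq N$. By Lemma \ref{exist}, there is an admissible set of size $M$ in $\F_p^r$ that contains $O$. Partitioning its remaining points arbitrarily into parts of the required sizes, we obtain a frame of mass $w$. Let $\Gamma$ be its graph.

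By \eqref{k N} and \eqref{w}, we have $k\geq3p^2wN^3$. Since $w\geq 2p$, it follows from \eqref{w-m} that $(p-1)(w-m)+1\leq w/2$, and so
\[
bN=L\leq kw-w/2\leq kw-(p-1)(w-m)-1.
\]
Hence $\Gamma$ has a $b$-fold colouring with $k$ colours by Proposition \ref{colour}. On the other hand, \eqref{w} gives $(k-1)w<L+1-w/2\leq L$, so Proposition \ref{alpha} implies that
\[
(k-1)\alpha(\Gamma)\leq(k-1)wp^t<Lp^t=b|V\Gamma|.
\]
By Lemma \ref{lex}, the elementary abelian group of order $Lp^t$ has a Cayley graph with chromatic number $k$. Finally, $p^t<pk$, so $Lp^t<4p^4t^2k^2$.
\end{proof}

Both main theorems now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Let $p=2$ and $k\geq2^{426}$, and let $t:=\lceil\log_2k\rceil$. Then $t\geq426$ and $k>2^{t-1}$. The right-hand side of \eqref{k large} is $15\cdot10^{15}\cdot2^{83}t^{32}$, which is less than $2^{137}t^{32}$. For $426\leq t\leq512$, we have $2^{137}t^{32}\leq2^{425}\leq2^{t-1}$. The inequality $2^{137}t^{32}\leq2^{t-1}$ extends to all larger $t$ by induction, since $(1+1/t)^{32}<2$ for $t\geq512$. Thus Proposition \ref{all p} applies.
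\end{proof}

\begin{proof}[Proof of Theorem \ref{main abelian}]
It suffices to find, for each large $k$, a subgroup of $A$ with a Cayley graph of finite valency and chromatic number $k$. If $A$ has an element of infinite order, then we take $\Cay(\mathbb{Z},\{\pm1,\ldots,\pm(k-1)\})$. This graph contains $K_k$ and is properly coloured by the residues modulo $k$.

Suppose that $A$ has elements of arbitrarily large finite order, and let $k\geq3$. Here the usual circular cliques suffice. Choose a cyclic subgroup of order $n>(k-1)^2$, and let $s:=\lceil n/k\rceil$. Then $(k-1)s\leq(k-1)(n+k-1)/k<n$, and in particular $2s<n$. Consider $\Cay(\mathbb{Z}/n\mathbb{Z},\{s,\ldots,n-s\})$. Any $s$ consecutive residues are independent, so $k$ colours suffice. An independent set containing $0$ lies in $\{1-s,\ldots,s-1\}$ and contains at most one of $j$ and $j-s$ for $0<j<s$. Thus the independence number is $s$, and $k-1$ colours do not suffice.

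In the remaining case, $A$ has finite exponent, so it is a direct sum of cyclic groups of bounded order by Pr\"ufer's theorem. Since $A$ is infinite, there is a prime $p$ such that $A$ contains a copy of $\F_p^n$ for every $n$. For this $p$, the inequality \eqref{k large} holds for all large $k$, and Proposition \ref{all p} applies.
\end{proof}

\section{Rectagraphs}
\label{rect}

In this section, we show that the set of chromatic numbers of coset graphs does not change when the minimum distance of the code is required to be large. The argument is a linear version of the sparse incomparability method of Ne\v{s}et\v{r}il and R\"odl \cite{NesRod1989}. In place of random bipartite graphs, it uses random Cayley expanders, as in \cite{AloRoi1994}.

\begin{prop}
\label{lift}
Let $\Gamma$ be a cubelike graph with chromatic number $k\geq2$, and let $d\geq3$. Then there is a binary linear code $C$ of minimum distance at least $d$ such that $\chi(\Gamma(C))=k$.
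\end{prop}

\begin{proof}
Write $\Gamma=\Cay(V,S)$, and let $W:=\F_2^n$. Choose vectors $a(s,i)\in W$ for $(s,i)\in S\times[n^2]$, independently and uniformly at random. For $s\in S$ and $y\in W$, let
\[
\lambda_s(y):=\frac1{n^2}\sum_{i=1}^{n^2}(-1)^{y\cdot a(s,i)}.
\]
We claim that, for large $n$, there is a choice with the following properties.
\begin{itemize}
\item[(i)] No non-empty set of fewer than $d$ indices $(s,i)$ satisfies $\sum a(s,i)=0$.
\item[(ii)] $|\lambda_s(y)|\leq1/k$ for all $s\in S$ and $y\neq0$.
\end{itemize}
Indeed, (i) fails with probability at most $(|S|n^2+1)^d2^{-n}$. For $y\neq0$, the terms in $\lambda_s(y)$ are independent uniform signs, so Hoeffding's inequality shows that (ii) fails with probability at most $|S|2^{n+1}\exp(-n^2/(2k^2))$. Both bounds tend to $0$, which proves the claim.

Fix such a choice. By (i), the vectors $(s,a(s,i))$ of $V\times W$ are distinct. Let $\Sigma$ be the Cayley graph of $V\times W$ with these vectors as its connection set. Its components are isomorphic to $\Gamma(C)$, where $C$ is the code of linear relations among these vectors, and $C$ has minimum distance at least $d$ by (i). The projection to $V$ is a homomorphism from $\Sigma$ to $\Gamma$, so $\chi(\Sigma)\leq k$.

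Suppose that $\Sigma$ has a proper colouring with $k-1$ colours. Give each $x\in V$ a colour that is most frequent on $\{x\}\times W$. Since $\chi(\Gamma)=k$, there exist $x\in V$ and $s\in S$ such that $x$ and $x+s$ receive the same colour. Thus there are subsets $X,X'\subseteq W$ of densities $\beta,\beta'\geq1/(k-1)$ such that $\Sigma$ has no edge between $\{x\}\times X$ and $\{x+s\}\times X'$. Let $\widehat X(y):=2^{-n}\sum_{z\in X}(-1)^{y\cdot z}$, and define $\widehat{X'}$ similarly. The proportion of pairs $(z,i)\in W\times[n^2]$ with $z\in X$ and $z+a(s,i)\in X'$ is
\[
\sum_{y\in W}\widehat X(y)\widehat{X'}(y)\lambda_s(y)\geq\beta\beta'-\frac{\sqrt{\beta\beta'}}{k}>0,
\]
where we have used (ii), the Cauchy--Schwarz inequality and Parseval's identity. Any such pair gives an edge between the two sets, a contradiction. Hence $\chi(\Gamma(C))=\chi(\Sigma)=k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main rect}]
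By Theorem \ref{main} and Proposition \ref{lift}, there is a binary linear code $C$ of minimum distance at least $d$ with $\chi(\Gamma(C))=k$. Since $C$ has no vectors of weight $3$, the connected graph $\Gamma(C)$ has no triangles. Since $C$ has no non-zero vectors of weight at most $4$, the only common neighbours of $C$ and $e_i+e_j+C$ for $i\neq j$ are $e_i+C$ and $e_j+C$. Thus $\Gamma(C)$ is a rectagraph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AloRoi1994}
N. Alon and Y. Roichman, Random Cayley graphs and expanders, \textit{Random Structures Algorithms} 5 (1994), 271--284.

\bibitem{BabSos1985}
L. Babai and V. T. S\'os, Sidon sets in groups and induced subgraphs of Cayley graphs, \textit{European J. Combin.} 6 (1985), 101--114.

\bibitem{BDFP2015}
J. Bamberg, A. Devillers, J. B. Fawcett and C. E. Praeger, Locally triangular graphs and rectagraphs with symmetry, \textit{J. Combin. Theory Ser. A} 133 (2015), 1--28; arXiv:1407.8312.

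\bibitem{BeaNasTar2015}
L. Beaudou, R. Naserasr and C. Tardif, Homomorphisms of binary Cayley graphs, \textit{Discrete Math.} 338 (2015), 2539--2544.

\bibitem{Bro}
A. E. Brouwer, Cubelike graphs, \url{https://aeb.win.tue.nl/graphs/cubelike.html}.

\bibitem{BroCohNeu1989}
A. E. Brouwer, A. M. Cohen and A. Neumaier, \textit{Distance-regular graphs}, Springer, Berlin, 1989.

\bibitem{GodRoo2017}
C. Godsil and B. Rooney, Hardness of computing clique number and chromatic number for Cayley graphs, \textit{European J. Combin.} 62 (2017), 147--166.

\bibitem{KokOst2018}
J. I. Kokkala and P. R. J. \"Osterg\aa rd, The chromatic number of the square of the $8$-cube, \textit{Math. Comp.} 87 (2018), 2551--2561.

\bibitem{KreSan}
M. Krebs and M. Sankar, Abelian groups without $3$-chromatic Cayley graphs, arXiv preprint, 2024.

\bibitem{NesRod1989}
J. Ne\v{s}et\v{r}il and V. R\"odl, Chromatically optimal rigid graphs, \textit{J. Combin. Theory Ser. B} 46 (1989), 133--141.

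\bibitem{Pay1992}
C. Payan, On the chromatic number of cube-like graphs, \textit{Discrete Math.} 103 (1992), 271--277.

\end{thebibliography}

\end{document}
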